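# Hom spaces of Bott–Samelson bimodules for arbitrary reflections: sharp projective dimension, Stanley–Reisner summands and torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shchigolev showed that Hom spaces between Bott–Samelson bimodules for sequences of arbitrary reflections are reflexive but need not be free. His examples, for symmetric groups, have projective dimension 1. We determine all projective dimensions that occur, for every Coxeter group of finite rank in its geometric representation. For an irreducible group of rank $r\ge2$ they are $0,1,\dots,r-2$. For symmetric groups we also realize second syzygies of arbitrary flag Stanley–Reisner rings as direct summands. Finally, the graded dimension of a Hom space can jump in any prescribed odd characteristic.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite, acting on a $k$-vector space $V$ with an invariant symmetric form. We consider two settings.

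- **(G)** $k=\mathbb R$ and $V$ is the geometric representation, with $(\alpha_s,\alpha_{s'})=-2\cos(\pi/m_{ss'})$.
- **(P)** $W=S_n$, $\operatorname{char}k\neq2$, and $V=k^n$ with orthonormal basis $e_1,\dots,e_n$.

A reflection $t$ acts by $t(v)=v-(v,\alpha_t)\alpha_t$, where $(\alpha_t,\alpha_t)=2$. Put $R=\operatorname{Sym}V$ and $\mathfrak m=VR$. Modules are graded, and we ignore grading shifts. Tensor products of bimodules over $R$ are written by juxtaposition.

For a sequence $\underline t=(t_1,\dots,t_m)$ of arbitrary reflections, let
$$R(\underline t)=R\otimes_{R^{t_1}}R\otimes\cdots\otimes_{R^{t_m}}R.$$
Let $R_w$ be $R$ with its right action twisted by $w\in W$. A *Hom module* is a space of bimodule maps
$$\operatorname{Hom}\big(R_xR(\underline t)R_y,\ R_zR(\underline t')R_w\big),$$
regarded as a left or a right $R$-module. We write $H(\underline t)=\operatorname{Hom}(R,R(\underline t))$. On this space the two module structures agree.

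### Previous results

For sequences of simple reflections, these spaces are free and their graded rank is computed by the Hecke algebra (Soergel [So]; see [A] for general realizations). Libedinsky [L] constructed explicit bases. For arbitrary reflections, Gobet and Thiel [GT] described the resulting category in type $A_2$.

The strongest general results I know are due to Shchigolev [Sh]. He proved that every Hom module is reflexive. For each $S_n$ with $n\ge4$, he constructed a module $H(\underline t)$ of projective dimension $1$ whose dual has projective dimension $n-3$. His work does not give a Hom module of projective dimension greater than $1$ for an irreducible group, and it does not decide for which groups all Hom modules are free.

### New results

Write $\Omega^2M$ for the minimal second syzygy of an $R$-module $M$. In setting (P), let $I_j=(e_a-e_b: a,b\le j)$.

**Theorem A.**

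1. *In setting (G), let $r_1,r_2,\dots$ be the ranks of the irreducible components of $W$. The projective dimensions of the nonzero Hom modules are exactly*
$$0,\ 1,\ \dots,\ \sum_i\max(r_i-2,0).$$
*Each value is attained by some $H(\underline t)$. In particular, all Hom modules are free if and only if every $r_i\le2$.*
2. *In setting (P) with $n\ge4$, the projective dimensions are exactly $0,1,\dots,n-3$. For some $\underline t$ of length $4n-9$, the Koszul syzygy $\Omega^2(R/I_n)$ is a direct summand of $H(\underline t)$.*

The upper bounds are elementary. The content of the theorem is that they are attained.

**Theorem B.** *Let $\Delta$ be a flag simplicial complex on $\{1,\dots,d\}$ with $\ell$ non-edges. Put $m=3\ell+4$, $n=m+d$ and $y_i=e_{m+i}-e_1$. There is a sequence $\underline t$ of transpositions in $S_n$, independent of $k$, such that $H(\underline t)$ has the direct summand $\Omega^2M$, where*
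$$M=R\big/\big(I_m+(y_iy_j:\{i,j\}\notin\Delta)\big)\cong k[e_1]\otimes_k k[\Delta].$$

Every finite simplicial complex has a flag subdivision, so Theorem B covers all homeomorphism types of finite complexes.

**Theorem C.** *For every odd prime $p$ there is a sequence $\underline t$ of transpositions in $S_{10p+5}$ such that some graded component of $H(\underline t)$ has larger dimension over $\mathbb F_p$ than over $\mathbb Q$.*

Thus Soergel's Hom formula has no characteristic-free extension to arbitrary reflections, even for Hilbert series, and even after excluding finitely many primes.

### Method

A Hom module is the kernel of a commutator map, and we study the cokernel of that map. A four-letter word (§3) turns a nonzero class in the cokernel into a nonzero class annihilated by one more root. Iterating gives Theorem A. Combining many copies of this word gives Theorems B and C.

## 2. Preliminaries

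### 2.1. Word bimodules

We use the nil-Hecke notation of Kostant and Kumar [KK]. Let $Q$ be the fraction field of $R$. In the skew group ring $Q\rtimes W$, where $wf=w(f)w$, put
$$\partial_t=\alpha_t^{-1}(1-t),\qquad D_t=R\oplus R\partial_t,\qquad R_w=Rw.$$
Then $t=1-\alpha_t\partial_t\in D_t$, and
$$\partial_t\,v=t(v)\,\partial_t+(v,\alpha_t)\qquad(v\in V).\tag{1}$$
If $(v,\alpha_t)=1$, then $1,v$ is a basis of $R$ over $R^t$. By (1), the map $f\otimes g\mapsto f\partial_tg$ is therefore an isomorphism $R\otimes_{R^t}R\cong D_t$. Hence
$$D(t_1,\dots,t_m):=D_{t_1}\cdots D_{t_m}\cong R(\underline t).$$

A *word bimodule* $X$ is a product of bimodules $D_t$ and $R_w$. The elements $t,w$ are its *letters*. It is free as a left module on the *standard basis*, which consists of the tensor products of the elements $1,\partial_t,w$.

The space $Q\otimes_RX$ also has a basis of tensor products of group elements, which we call *vertices*. The *target* of a vertex $x$ is the product $w$ of its factors, so that $xf=w(f)x$ for $f\in R$. In $D(t_1,\dots,t_m)$ we write
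$$[\epsilon_1\dots\epsilon_m]=t_1^{\epsilon_1}\otimes\cdots\otimes t_m^{\epsilon_m}.$$

We have $wD_tw^{-1}=D_{wtw^{-1}}$ and $tD_t=D_t=D_tt$. So group elements can be moved through tensor factors and absorbed, as in [GT, §2].

For any bimodule $X$, define the left $R$-linear map
$$\delta_X:X\to\operatorname{Hom}_k(V,X),\qquad \delta_X(x)(v)=vx-xv.$$
This is the first differential of the Koszul complex for Hochschild cohomology. Put
$$Z(X)=\ker\delta_X=\operatorname{Hom}(R,X),\qquad C(X)=\operatorname{coker}\delta_X .$$
For a subspace $U\subset V$, let $W_U$ be the group generated by the reflections whose roots lie in $U$.

**Lemma 1.**

(a) *Every Hom module is isomorphic to $Z(X)$ for some word bimodule $X$. If $X$ is a word bimodule with $Z(X)\neq0$, then $X\cong D(\underline t)$ for some $\underline t$.*

(b) *If all letters of $X$ lie in $W_U$, then the matrix of $\delta_X$ in the standard basis has entries in $\operatorname{Sym}U$. Consequently $\operatorname{pd}Z(X)\le\max(\dim U-2,0)$.*

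*Proof.* (a) Tensoring with $D_t$ is self-adjoint [L, Lemme 3.3], and tensoring with $R_w$ is invertible. Thus $\operatorname{Hom}(Y,Y')\cong Z(Y'Y^*)$ as left modules, where $Y^*$ is the reversed word with inverted letters. For right modules, pass to opposite bimodules.

Write $X\cong D(t_1,\dots,t_m)R_w$. If $Z(X)\ne0$, some vertex has target $1$, so $w=t_m^{\epsilon_m}\cdots t_1^{\epsilon_1}$. Absorb these group elements successively into the factors numbered $m,\dots,1$.

(b) By (1), the $\operatorname{Sym}U$-span of the standard basis is stable under right multiplication by $U$. We have
$$v\partial_t-\partial_tv=(v,\alpha_t)(\alpha_t\partial_t-1),\qquad vw-wv=(v-w(v))w,$$
and $v-w(v)\in U$. The Leibniz rule gives the first claim. Hence $Z(X)$ is obtained by flat extension from a second syzygy over a polynomial ring in $\dim U$ variables. ∎

A sub-bimodule $E$ of a word bimodule $G$ is called *coordinate* if it is a graded direct summand as a left module and $Q\otimes E$ is spanned by vertices. The remaining vertices of $G$ are *omitted*. Since $E$ and $G/E$ are left free, a tensor product of coordinate sub-bimodules is coordinate.

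**Lemma 2.** *If $E\subset G$ is coordinate and no omitted vertex has target $1$, then $Z(E)=Z(G)$ and $C(E)\to C(G)$ is injective.*

*Proof.* The module $G/E$ embeds in $Q\otimes(G/E)$, which has the omitted vertices as a basis. Since $W$ acts faithfully, $Z(G/E)=0$. Apply the snake lemma. ∎

### 2.2. Killing a class

An element $y\in Z(Y)$ defines a bimodule map $y\otimes-:X\to YX$. We write $\zeta\mapsto y\zeta$ for the induced map $C(X)\to C(YX)$. Let $1_t$ denote $1\in D_t$. We say that a reflection $t$ *kills* $\zeta$ if $1_t\zeta=0$.

Call $y\in Z(Y)$ *$t$-exact* if it is the image of $1_t$ under a bimodule map $D_t\to Y$. Equivalently, $y$ has a *witness* $f\in Y$, meaning that
$$fv=t(v)f+(v,\alpha_t)y\qquad(v\in V).\tag{2}$$
The $t$-exact elements form a submodule. They remain $t$-exact under bimodule maps, and in particular after tensoring on either side with central elements.

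There is a simple test in a word bimodule. Suppose $y$ is a combination of vertices of target $1$, and $f-\alpha_t^{-1}y$ is a combination of vertices of target $t$. Then (2) holds.

**Lemma 3.**

(a) *If $t$ kills $\zeta$, then $y\zeta=0$ for every $t$-exact $y$, and $\alpha_t\zeta=0$. Moreover, $t$ kills $y\zeta$ for every central $y$.*

(b) *The class $\zeta_t\in C(R_t)$ of $v\mapsto(v,\alpha_t)t$ is nonzero and is killed by $t$.*

*Proof.* Part (a) follows from functoriality of $C$, since $\alpha_t\in R$ is $t$-exact with witness $1$. For (b), the class is nonzero because $\delta_{R_t}$ vanishes modulo $\mathfrak m$. By (1), $\delta(\partial_t\otimes t)(v)=(v,\alpha_t)\,1\otimes t$, so $t$ kills it. ∎

Let $b$ be a reflection with root $\beta$. If $y\in Y$ commutes with $\beta$, define
$$\cup_b(y)=\partial_b\otimes y\otimes1-b\otimes y\otimes\partial_b=\beta^{-1}(1\otimes y\otimes1-b\otimes y\otimes b)\in D_bYD_b .$$
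This element is central if $y$ is.

**Lemma 4.** *Let $t,b$ have roots $\alpha,\beta$ with $(\alpha,\beta)=-1$. Let $u=btb$, with root $\gamma=\alpha+\beta$.*

(a) *The element $\cup_b(1\otimes1)$ is $t$-exact both in $D(b,t,u,b)$ and in $D(b,u,t,b)$.*

(b) *Put*
$$g=\partial_u\otimes b\otimes1-u\otimes b\otimes\partial_t=\gamma^{-1}([010]-[111])\in D(u,b,t).$$
*Both vertices of $g$ have target $b$, and $1\otimes\cup_b(1)+g\otimes b$ is $t$-exact in $D(u,b,t,b)$.*

*Proof.* We use $b(\alpha)=t(\beta)=\gamma$, $u(\beta)=-\alpha$ and $\frac1{\alpha\beta}=\frac1{\alpha\gamma}+\frac1{\beta\gamma}$. In $D(b,t,u,b)$,
$$\begin{aligned}&\partial_b\otimes\partial_t\otimes1\otimes1-b\otimes\partial_t\otimes\partial_u\otimes1-b\otimes1\otimes\partial_u\otimes\partial_b\\&\qquad=\frac{[0000]-[1001]}{\alpha\beta}-\frac{[0100]}{\alpha\beta}+\frac{[1110]}{\beta\gamma}+\frac{[1011]}{\alpha\gamma}.\end{aligned}$$
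The last three vertices have target $t$, so this is a witness for $\cup_b(1\otimes1)$. The isomorphism
$$x_1\otimes x_2\otimes x_3\otimes x_4\mapsto x_1b\otimes bx_2b\otimes bx_3b\otimes bx_4$$
onto $D(b,u,t,b)$ sends $\cup_b(1\otimes1)$ to $-\cup_b(1\otimes1)$. This proves (a).

In $D(u,b,t,b)$,
$$\begin{aligned}&\partial_u\otimes\partial_b\otimes t\otimes b+1\otimes\partial_b\otimes\partial_t\otimes b+1\otimes1\otimes\partial_t\otimes\partial_b\\&\qquad=\frac1\alpha\left(\frac{[0000]-[0101]}{\beta}+\frac{[0101]-[1111]}{\gamma}\right)+\frac{[1011]-[0010]}{\alpha\gamma}.\end{aligned}$$
The vertices in parentheses have target $1$, and the other two have target $t$. This proves (b). ∎

## 3. A four-letter word

Let $b,t,t'$ be reflections. Put $\beta=\alpha_b$ and $u'=bt'b$, with root $\alpha_{u'}=b(\alpha_{t'})$. Define
$$G(b;t,t')=D(b,t,u',b),\qquad h=\cup_b(1\otimes1)=\beta^{-1}([0000]-[1001]).$$
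Let $E$ be the left span of $[0000]$, $h$ and the two elements
$$f=1\otimes\partial_t\otimes1\otimes1=\frac{[0000]-[0100]}{\alpha_t},\qquad f'=b\otimes1\otimes\partial_{u'}\otimes b=\frac{[1001]-[1011]}{\alpha_{t'}}.$$

**Lemma 5.**

(a) *$E$ is a coordinate sub-bimodule whose four vertices have targets $1,1,t,t'$. There is a bimodule map $\rho:E\to R/\beta R$ with $\rho(h)=1$. The element $\beta h$ is the difference of a $t$-exact and a $t'$-exact element of $E$.*

(b) *Suppose that $\alpha_t,\alpha_{t'}\in U$ and*
$$\beta\notin U,\quad(\beta,\alpha_t)\ne0,\quad(\beta,\alpha_{t'})\neq0,\quad\text{and}\quad(\beta,\alpha_t)\ne\pm1\ \text{ if }t=t'.\tag{$*$}$$
*Then no omitted vertex has its target in $W_U$.*

*Proof.* (a) Let $\partial^{(i)}$ be the standard basis element with a single $\partial$, in position $i$. Modulo $\mathfrak m$, the four generators are
$$[0000],\qquad\partial^{(1)}-\partial^{(4)},\qquad\partial^{(2)},\qquad\partial^{(3)}-(\beta,\alpha_{u'})\partial^{(4)}.$$
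These are independent, so the generators are part of a left basis.

The elements $f$ and $f'$ are witnesses for $[0000]$ and $[1001]=[0000]-\beta h$, with respect to $t$ and $t'$. By (2), $E$ is a sub-bimodule. Equation (2) also shows that the coefficient of $h$, taken modulo $\beta$, is a bimodule map.

(b) The omitted targets are $b$ (twice) and
$$bt,\ tb,\ btb,\quad bt',\ t'b,\ bt'b,\quad tbt',\ tbt'b,\ btbt',\ btbt'b .$$
Each lies in $W_UxW_U$ for some $x\in\{b,\ btb,\ bt'b,\ (btb)(t'bt')\}$. It suffices to show that these four elements lie outside $W_U$.

If the form on $V$ is degenerate, enlarge $V$ to a nondegenerate space $\widetilde V$. Otherwise put $\widetilde V=V$. The reflection formulas still define an action of $W$, because two distinct simple roots with $m_{ss'}<\infty$ span a nondegenerate plane. Every $w\in W_U$ satisfies $(w-1)\widetilde V\subset U$.

Put $\kappa=(\beta,\alpha_t)$ and $\kappa'=(\beta,\alpha_{t'})$. The first three elements $x$ are reflections with roots outside $U$. The last is the product of the reflections with roots
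$$\gamma=\alpha_t-\kappa\beta,\qquad\gamma'=\beta-\kappa'\alpha_{t'}.$$
If these were proportional, then $\alpha_t=\kappa\kappa'\alpha_{t'}$. This gives $t=t'$ and $\kappa^2=1$, contrary to $(*)$. So some $v\in\widetilde V$ has $(v,\gamma')=0$ and $(v,\gamma)=1$. Then $x(v)-v=-\gamma\notin U$. ∎

## 4. A class in type $A_3$

Let $\alpha_1,\alpha_2,\alpha_3$ be roots with $(\alpha_1,\alpha_2)=(\alpha_2,\alpha_3)=-1$ and $(\alpha_1,\alpha_3)=0$. Let $a,t,b$ be their reflections. Let $q=abtba$, with root $-\alpha_1-\alpha_2-\alpha_3$. Put
$$Y=D(a,t,b,q,a,t,b).$$
Up to relabelling, $YR_t$ is isomorphic to Shchigolev's seven-letter example for $S_4$. We need more precise information about it than non-freeness. Define $y\in Z(Y)$ by
$$\begin{aligned}y&=\partial_a\otimes1\otimes\cup_b(1\otimes1\otimes1)-a\otimes1\otimes\cup_b(1\otimes\partial_a\otimes1)\\&=\frac1{\alpha_1\alpha_3}\sum_{i,j\in\{0,1\}}(-1)^{i+j}[\,i\,0\,j\,0\,i\,0\,j\,].\end{aligned}$$

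**Proposition 6.** *The class $\zeta=y\zeta_t\in C(YR_t)$ is killed by $t$ and by $b$. It is annihilated by $\alpha_1,\alpha_2,\alpha_3$, and it does not lie in $\mathfrak m\,C(YR_t)$.*

*Proof.* The reflection $t$ kills $\zeta$ by Lemma 3. The same lemma gives $\alpha_2\zeta=0$, and it gives $\alpha_3\zeta=0$ once we know that $b$ kills $\zeta$.

*Step 1: $\alpha_1\zeta=0$.* We have
$$\alpha_1y=1\otimes1\otimes\cup_b(1\otimes1\otimes1)-a\otimes1\otimes\cup_b(1\otimes a\otimes1).$$
The first term is $t$-exact because of its second factor. The second term lies in
$$R_aD_tD_bD_qR_aD_tD_b\cong D(ata,b,btb,t,b),$$
where it becomes $1\otimes\cup_b(1\otimes1)$. It is $t$-exact by Lemma 4(a). Hence $\alpha_1y\zeta_t=0$.

*Step 2: $b$ kills $\zeta$.* In $Q\otimes D_bY$, put
$$\langle j_0j_1j_2\rangle=\frac1{\alpha_1\alpha_3}\sum_{i\in\{0,1\}}(-1)^i[\,j_0\,i\,0\,j_1\,0\,i\,0\,j_2\,].$$
Then
$$1_b\otimes y=\big(\langle000\rangle-\langle110\rangle\big)-\big(\langle011\rangle-\langle110\rangle\big).$$
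The first difference equals $y'\otimes1_t\otimes1_b$ for the central element
$$y'=\partial_b\otimes\cup_a(1\otimes1\otimes1)-b\otimes\cup_a(1\otimes\partial_b\otimes1),$$
so it is $t$-exact.

In the second difference, the fourth tensor factor is always $b$. Move this factor to the right and absorb it into the last one. Since $bqb=ata$, the difference is identified with
$$\cup_b\big(\cup_a(1\otimes1)\otimes1\big)\in D(b,a,t,ata,a,btb,b).$$
By Lemma 4(a) for $t$ and $a$, this is the image of $\cup_b(1\otimes1)\in D(b,t,btb,b)$ under a bimodule map. By Lemma 4(a) for $t$ and $b$, it is $t$-exact. Thus $1_b\zeta=0$.

*Step 3: $\zeta\notin\mathfrak mC(YR_t)$.* Suppose otherwise. Then some $f\in\overline Y=Y/\mathfrak mY$ satisfies
$$fv=(v,\alpha_2)\,y\qquad(v\in V).\tag{3}$$

Let $\gamma_i$ be the root of the $i$-th letter of $Y$. For any reflection $s$, the rules $1\mapsto0$ and $\partial_s\mapsto-s$ define a bimodule endomorphism of $D_s$. Let $x_i$ be this endomorphism acting on the $i$-th factor of $Y$. It multiplies $[\epsilon_1\dots\epsilon_7]$ by $\epsilon_iw_{i-1}(\gamma_i)$, where $w_i$ is the product of the first $i$ factors of the vertex.

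So the $x_i$ commute, and $v-\sum_{j\le i}(v,\gamma_j)x_j$ acts on each vertex by $w_i(v)$. It follows that on $\overline Y$
$$x_i\Big(x_i+\sum_{j<i}(\gamma_i,\gamma_j)x_j\Big)=0.\tag{4}$$
It also follows that right multiplication by $v$ on $\overline Y$ equals $-\sum_{j=1}^3(v,\alpha_j)z_j$, where $z_j=x_j+x_{j+4}-x_4$. The three functionals $(\cdot,\alpha_j)$ are independent, since the Gram determinant is $4$. Thus (3) says
$$z_1f=z_3f=0,\qquad z_2f=-y.$$

For $i=1,2,3,4,5,7$, the relations (4) read
$$x_1^2=x_2(x_2-x_1)=x_3(x_3-x_2)=x_4(x_4-x_1-x_3)=0,$$
$$(z_1+x_4-x_1)(z_1+x_1-x_2)=0,\qquad(z_3+x_4-x_3)(z_3-z_2+x_3-x_4)=0.$$
Put $f_1=(x_1-x_2)f$. The relations for $i=2,5$ give $x_2f_1=0$ and $x_4f_1=x_1f_1$. Those for $i=1,3,4$ then give
$$x_1^2f_1=x_3^2f_1=x_1x_3f_1=0.$$
Hence $(x_4-x_3)^2f_1=0$.

The relation for $i=7$ gives $(x_4-x_3)y=(x_4-x_3)^2f$. Multiply this by $x_1-x_2$ and use $x_2y=x_4y=0$. We obtain
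$$0=(x_1-x_2)(x_4-x_3)y=-x_1x_3y=-[1010101]\quad\text{in }\overline Y.$$
But every vertex is congruent modulo $\mathfrak m$ to the basis element $1\otimes\cdots\otimes1$. This is a contradiction. ∎

## 5. Proof of Theorem A(1)

First let $W$ be irreducible of rank $r$. By Lemma 1, every Hom module has projective dimension at most $\max(r-2,0)$. The empty sequence gives the value $0$, so we may assume $r\ge3$.

Call a set of roots *connected* if its graph of non-orthogonal pairs is connected. Let $U$ be spanned by a connected set of roots. Then the set of all roots in $U$ is connected too. Call $U$ *good* if there are a word bimodule $X$ with letters in $W_U$ and a nonzero class $\zeta\in C(X)$ such that:

- $\zeta$ has a representative with coordinates in $\operatorname{Sym}U$;
- $U\zeta=0$;
- $\zeta$ is killed by some reflection $t$ with $\alpha_t\in U$.

If $U$ is good, then $C(X)$ has an associated prime of height at least $\dim U$. By the Auslander–Buchsbaum formula, $\operatorname{pd}C(X)\ge\dim U$. Since $Z(X)$ is a second syzygy of $C(X)$, Lemma 1(b) gives
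$$\operatorname{pd}Z(X)=\dim U-2\qquad\text{when }\dim U\ge3.$$
So it suffices to find good subspaces of all dimensions $3,\dots,r$.

**Lemma 7.** *Let $U$ be good, with class $\zeta$. Suppose that $t,t'$ kill $\zeta$ and have roots in $U$, and that the root $\beta$ satisfies $(*)$. Then $U+k\beta$ is good.*

*Proof.* Let $G=G(b;t,t')$, where $\alpha_b=\beta$. Consider $h\zeta\in C(EX)$. By Lemmas 3 and 5(a), it is killed by $t$ and annihilated by $U$ and $\beta$.

The map $\rho\otimes1$ sends $h\zeta$ to the class of $\zeta$ in $C(X/\beta X)=C(X)/\beta C(X)$. This class is nonzero. Indeed, let $\phi$ be a representative of $\zeta$ with coordinates in $\operatorname{Sym}U$, and suppose $\phi=\delta_Xx+\beta\psi$. Apply to all coordinates a ring retraction $R\to\operatorname{Sym}U$ that sends $\beta$ to $0$. By Lemma 1(b), this gives $\phi\in\operatorname{im}\delta_X$, a contradiction.

By Lemma 5(b), no vertex omitted from $EX\subset GX$ has target $1$. By Lemma 2, $h\zeta$ remains nonzero in $C(GX)$. It has a representative with coordinates in $\operatorname{Sym}(U+k\beta)$. ∎

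**Starting the induction.** Every root line is good by Lemma 3(b). If two non-proportional roots have inner product outside $\{0,\pm1\}$, Lemma 7 with $t=t'$ gives a good plane.

Otherwise there are distinct simple roots with $(\alpha_1,\alpha_2)=(\alpha_2,\alpha_3)=-1$ and $(\alpha_1,\alpha_3)\in\{0,-1\}$. The value $-1$ is excluded, because it would give $(\alpha_1,\alpha_2+\alpha_3)=-2$. Proposition 6 then gives a good subspace of dimension $3$.

**The induction step.** Let $U$ be good, with data $X,\zeta,t$, and suppose $2\le\dim U<r$.

We first arrange for a second reflection to kill $\zeta$. Choose a reflection $c\ne t$ with $\alpha_c\in U$ and $\kappa=(\alpha_t,\alpha_c)\neq0$. In $D(c,ctc,c)$,
$$1\otimes1\otimes1=\alpha_c\cup_c(1)+c\otimes1\otimes c.$$
The last term is $t$-exact, with witness $\pm c\otimes\partial_{ctc}\otimes c$. As $\alpha_c\zeta=0$, we get $1_c1_{ctc}1_c\zeta=0$. Replace $\zeta$ by the last nonzero class among
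$$\zeta,\qquad1_c\zeta,\qquad1_{ctc}1_c\zeta.$$
The new class still shows that $U$ is good. It is killed by $t$ and by some $t'\in\{c,ctc\}$, and $t'\ne t$.

Next we choose $\beta$. By irreducibility, some root $\beta\notin U$ is not orthogonal to $U$. The span of the $W_U$-orbit of $\alpha_t$ contains every root of $U$ not orthogonal to that span, so by connectedness it equals $U$. After applying an element of $W_U$ to $\beta$, we may therefore assume $(\beta,\alpha_t)\neq0$.

If $(\beta,\alpha_t)\neq\pm1$, apply Lemma 7 to the pair $t,t$. Otherwise normalize $(\beta,\alpha_t)=1$. There are three cases.

- If $(\beta,\alpha_{t'})\ne0$, apply Lemma 7 to $t,t'$ and $\beta$.
- If $(\beta,\alpha_{t'})=0$ and $(\alpha_t,\alpha_{t'})\neq0$, apply it to $t,t'$ and $t(\beta)$.
- If $(\beta,\alpha_{t'})=(\alpha_t,\alpha_{t'})=0$, then $t'=ctc$, with root $\alpha_t-\kappa\alpha_c$. Hence $\kappa^2=2$ and $(\beta,\alpha_c)=\kappa^{-1}$. Reflecting $\alpha_c$ in $\beta$ gives the root $\beta'=\alpha_c-\kappa^{-1}\beta\notin U$, and $(\beta',\alpha_t)=\kappa^{-1}\notin\{0,\pm1\}$. Apply Lemma 7 to $t,t$ and $\beta'$.

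In each case we obtain a good subspace of dimension $\dim U+1$. This settles the irreducible case.

In general, a word bimodule is an outer tensor product $\bigotimes_iX_i$ over $k$ of word bimodules for the irreducible components. Then $Z(X)=\bigotimes_iZ(X_i)$. The tensor product of minimal resolutions is minimal, so projective dimensions add. Finally, Lemma 1(a) shows that each value is attained by some $H(\underline t)$. ∎

## 6. Direct summands for symmetric groups

From now on we work in setting (P). A *base of size $j$* consists of a coordinate sub-bimodule $X$ of a word bimodule $\widehat X$ with letters in $S_j$, together with a homogeneous class $\zeta\in C(X)$, such that:

- $I_j\zeta=0$ and $\zeta\notin\mathfrak mC(X)$;
- $\zeta$ has a representative $\phi$ with $\phi(e_i)=0$ for $i>4$;
- in some homogeneous left basis of $X$, the entries of $\delta_X$ and $\phi$ are polynomials in the roots of $S_j$.

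Proposition 6 gives a base $(X_4,\zeta_4)$ of size $4$ whose class is killed by $(2\,3)$ and $(3\,4)$.

**Lemma 8.** *Let $(X,\zeta)$ be a base of size $j$. Let $E$ be a bimodule that is left free of finite rank, let $M$ be an $R/I_j$-module, and let $\rho:E\to M$ be a bimodule map. There is an $R$-linear map $\pi:C(EX)\to M$ with $\pi(y\zeta)=\rho(y)$ for all $y\in Z(E)$. If $\pi$ has a section, then $\Omega^2M$ is a direct summand of $Z(EX)$.*

*Proof.* Modulo $I_j$, the map $\delta_X$ is a matrix over $k$, and $\phi$ is a vector over $k$ outside its image. Hence there is an $R$-linear map $\lambda:C(X)\to R/I_j$ with $\lambda(\zeta)=1$. Let $\pi$ be the composite
$$C(EX)\longrightarrow C(M\otimes_RX)=M\otimes_RC(X)\xrightarrow{1\otimes\lambda}M.$$
The last claim holds because $Z(EX)$ is the direct sum of $\Omega^2C(EX)$ and a free module. ∎

**Proof of Theorem A(2).** For $5\le j\le n$, put
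$$G_j=G\big((3\,j);(2\,3),(3\,4)\big)=D\big((3\,j),(2\,3),(4\,j),(3\,j)\big),$$
and let $E_j,h_j,\rho_j$ be as in Lemma 5. The tensor product of the $\rho_j$ gives a bimodule map $E_n\cdots E_5\to R/I_n$ that sends $h_n\otimes\cdots\otimes h_5$ to $1$. By Lemmas 3 and 5(a), $I_n$ annihilates $(h_n\otimes\cdots\otimes h_5)\zeta_4$. This class therefore defines a section of $\pi$. So $\Omega^2(R/I_n)$ is a summand of $Z(E_n\cdots E_5X_4)$.

Consider an omitted vertex, and take the largest $j$ for which its $G_j$-part is omitted from $E_j$. By Lemma 5(b), that part has target outside $S_{j-1}$. All other parts have targets in $S_{j-1}$. Hence the total target is not $1$, and Lemmas 2 and 1(a) give
$$Z(E_n\cdots E_5X_4)=Z(G_n\cdots G_5X_4)\cong H(\underline t),$$
where $\underline t$ has length $7+4(n-4)=4n-9$.

The summand has projective dimension $n-3$, which is the upper bound of Lemma 1(b). The same construction for $S_j\subset S_n$ gives the value $j-3$ for each $4\le j\le n$. ∎

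For Theorems B and C we need a base whose class is killed by transpositions on many disjoint triples.

**Lemma 9.** *Let $(X,\zeta)$ be a base of size $j-1\ge4$. Suppose $\zeta$ is killed by $t'=(i_1\,i_2)$ and $t=(i_2\,i_3)$, where $i_1,i_2,i_3<j$ are distinct. Put $b=(i_2\,j)$. There is a coordinate sub-bimodule $E^+$ with $E\subset E^+\subset G(b;t,t')$ such that:*

1. *the target of every omitted vertex sends $j$ to $i_1$;*
2. *$(E^+X,h\zeta)$ is a base of size $j$;*
3. *$h\zeta$ is killed by $(i_3\,j)$, and by every reflection that kills $\zeta$.*

*Proof.* Take $\beta=e_{i_2}-e_j$ and $\alpha_t=e_{i_3}-e_{i_2}$. Here $u'=(i_1\,j)$, with root $\alpha_{u'}=e_j-e_{i_1}$. Let $L\subset D_{u'}D_b$ be the left span of
$$l_0=1\otimes1,\qquad l_1=1\otimes\partial_b,\qquad l_2=\partial_{u'}\otimes b.$$
These elements are independent modulo $\mathfrak m$. We have $l_0v=vl_0$ and
$$l_1v=b(v)l_1+(v,\beta)l_0,\qquad l_2v=u'b(v)\,l_2+(b(v),\alpha_{u'})(l_0-\beta l_1).\tag{5}$$
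So $L$ is coordinate and omits only $[10]$. Put $E^+=D_bD_tL$. It contains $E$ and omits the vertices $[{*}{*}10]$, whose targets send $j$ to $i_1$. This proves claim 1.

Let $u=btb=(i_3\,j)$. Inserting $1$ before the last factor is a bimodule map $D(u,b,t,b)\to D_uE^+$. By Lemma 4(b), the element $1_u\otimes h+g\otimes1\otimes b$ is $t$-exact. The term $g\otimes1\otimes b$ is $t'$-exact, with witness $g\otimes l_2$. Hence $1_uh\zeta=0$. Together with Lemma 3, this proves claim 3.

For claim 2, Lemma 5(a) gives $I_jh\zeta=0$. The conditions on the representative $h\otimes\phi$ and on the matrix entries follow from (1) and (5), as in Lemma 1(b). It remains to show that $h\zeta\notin\mathfrak mC(E^+X)$.

Write $c_0=1\otimes1$, $c_1=\partial_b\otimes1$, $c_2=1\otimes\partial_t$ and $c_{12}=\partial_b\otimes\partial_t$. Grade the right module $\overline{E^+}=E^+/\mathfrak mE^+$ by the number of $\partial$'s. Right multiplication by $V$ lowers this level by one. At level $1$ we have $h=c_1l_0-c_0l_1$. At level $2$, right multiplication by $e_j$ acts on the basis by
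$$\begin{gathered}c_{12}l_0\mapsto-c_2l_0,\qquad c_1l_1\mapsto c_0l_1-c_1l_0,\qquad c_2l_1\mapsto-c_0l_1-c_2l_0,\\c_1l_2\mapsto c_0l_2,\qquad c_2l_2\mapsto-c_0l_2 .\end{gathered}$$

Let $K\subset\overline{E^+}$ be the kernel of right multiplication by $e_j$. It contains $h$, and its level $2$ is spanned by $(c_1+c_2)l_2$. Since $(c_1+c_2)\beta\equiv c_0$ modulo $\mathfrak m$, formula (5) gives
$$(c_1+c_2)l_2\,V\subset\operatorname{span}_k(c_0l_2,\ h+c_2l_0).$$
Thus $h\notin K\mathfrak m$. So there is a right module map $\mu:K\to k$ with $\mu(h)=1$.

Suppose that $h\otimes\phi=\delta x$ for some $x\in\overline{E^+}\otimes_RX$. Evaluating at $e_j$ gives $xe_j=0$. Now $e_j$ commutes with $X$, and $X$ is left free, so $x\in K\otimes_RX$. Applying $\mu\otimes1$ shows that $\phi$ lies in the image of $\delta_X$ modulo $\mathfrak m$. This contradicts $\zeta\notin\mathfrak mC(X)$. ∎

Fix $\ell\ge0$ and put $m=3\ell+4$. For $1\le a\le\ell$, let $J_a=\{3a+2,3a+3,3a+4\}$. Let $\mathcal T$ be the set of the $2\ell$ adjacent transpositions inside these triples.

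**Proposition 10.** *There is a base $(X,\zeta)$ of size $m$ such that every element of $\mathcal T$ kills $\zeta$, and no vertex omitted from $X\subset\widehat X$ has a target preserving all the $J_a$.*

*Proof.* Start with $(X_4,\zeta_4)$ and treat $a=1,\dots,\ell$ in turn. Writing $J_a=\{j,j+1,j+2\}$, apply Lemma 9 successively to the quadruples
$$(2,3,4,j),\qquad(3,4,j,j+1),\qquad(4,j,j+1,j+2).$$
The resulting class is killed by every element of $\mathcal T$.

For an omitted vertex, the target of some four-letter factor sends its new index $j'\in J_a$ to an index $i_1\in\{2,3,4\}$. The factors to its right fix $j'$. The later factors for the same $a$ fix $i_1$. The factors for larger $a$ fix $J_a$ pointwise. So the total target sends $j'$ outside $J_a$. ∎

## 7. Proofs of Theorems B and C

Let $P=\mathbb Z[y_1,\dots,y_d]$. We define *formulas* recursively. Each formula $F$ has a *value* $N(F)$, which is a $P$-module, and a *skeleton*, which is a word in the transpositions of $S_d$.

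- The empty formula has value $P$ and empty skeleton.
- A *leaf* $\mathsf y_i$ has value $P/(y_i)$ and empty skeleton.
- A product $FF'$ has value $N(F)\otimes_PN(F')$. Its skeleton is the concatenation of the two skeletons.
- For a transposition $s$, the formula $\theta_sF$ has value $P\otimes_{P^s}N(F)$. Its skeleton is that of $F$, enclosed by a *matched pair* of letters $s$.

Call $F$ *rigid* if every subword of its skeleton with product $1$ uses both or neither of the letters in each matched pair.

**Theorem 11.** *Let $F$ be a rigid formula with $\ell$ leaves. Put $m=3\ell+4$, $n=m+d$ and $y_i=e_{m+i}-e_1$. Regard*
$$M(F)=k[e_1]\otimes_{\mathbb Z}N(F)$$
*as a module over $R/I_m=k[e_1]\otimes_{\mathbb Z}P$. Then $\Omega^2M(F)$ is a direct summand of $H(\underline t)$ for a sequence $\underline t$ in $S_n$ that is independent of $k$.*

*Proof.* Let $S_d$ permute the last $d$ indices, and assign a different triple $J_a$ to each leaf. Take $(X,\zeta)$ from Proposition 10.

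For a bimodule $E$, let $\overline Z(E)$ be the quotient of $Z(E)$ by $I_mZ(E)$ and by the $t$-exact elements for all $t\in\mathcal T$. The map $y\mapsto y\zeta$ factors through $\overline Z(E)$. In the situation of Lemma 8, so does $y\mapsto\rho(y)=\pi(y\zeta)$.

For each subformula $F'$ we construct the following data:

- a coordinate sub-bimodule $E$ of a word bimodule $G$, such that the vertices of $E$ have targets in $\prod_aS_{J_a}$;
- a bimodule map $\rho:E\to M(F')$;
- an $R$-linear map $\sigma:M(F')\to\overline Z(E)$ with $\rho\sigma=\mathrm{id}$.

For the empty formula, take $E=G=R$.

*Leaves.* For a leaf $\mathsf y_i$ with triple $J_a$, let $t,t'$ be the two elements of $\mathcal T$ inside $J_a$. Let $b=(3a+3,\ m+i)$. Take $G=G(b;t,t')$ and $E$ from Lemma 5, and reduce $\rho$ modulo $I_m$. Put $\sigma(1)=h$. This is well defined by Lemma 5(a), since $\beta\equiv\pm y_i$ modulo $I_m$.

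*Products.* Take the tensor products of all the data. The pairing $Z(E)\otimes_RZ(E')\to Z(EE')$ descends to $\overline Z$, which defines $\sigma$.

*The operation $\theta_s$.* Put $G'=D_sGD_s$. Every $x\in E$ commutes with $e_{m+1},\dots,e_n$, so $\cup_s(x)$ is defined. Let $E'$ be the image of
$$R\otimes_{R^s}E\to D_sED_s,\qquad r\otimes x\mapsto r\cup_s(x).$$
Compose this map with the projection $D_sED_s\to D_sE$ whose kernel is $D_sE\otimes\partial_s$. The composite is the isomorphism $r\otimes x\mapsto r\partial_s\otimes x$. Thus $E'\cong R\otimes_{R^s}E$ is a left direct summand of $G'$. Moreover,
$$\cup_s(x)e_i=\cup_s(xe_i)\quad(i\le m),\qquad \cup_s(x)e_i=e_i\cup_s(x)\quad(i>m).\tag{6}$$
Hence $E'$ is a sub-bimodule. Comparing ranks shows that it is coordinate, with vertices $1\otimes x\otimes1$ and $s\otimes x\otimes s$, where $x$ runs over the vertices of $E$.

By (6), the rule
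$$\rho'(r\cup_s(x))=r\otimes\rho(x)\in R\otimes_{R^s}M(F')=M(\theta_sF')$$
defines a bimodule map. Also by (6), the $R^s$-linear map $\cup_s$ preserves central elements, and it preserves witnesses for every $t\in\mathcal T$. It therefore induces a map $\overline Z(E)\to\overline Z(E')$. Put $\sigma'(r\otimes z)=r\cup_s(\sigma(z))$. Then $\rho'\sigma'=\mathrm{id}$.

Now take the data for $F$ itself. The map $z\mapsto\sigma(z)\zeta$ is a section of $\pi$. By Lemma 8, $\Omega^2M(F)$ is a direct summand of $Z(EX)$.

It remains to compare $EX$ with $G\widehat X$. Consider a vertex of $G\widehat X$ with target $1$. Its $G$-part has target in $S_m$.

Suppose that some leaf contributes a vertex omitted in Lemma 5, and take the leftmost such leaf. By Lemma 5(b), the target of this contribution sends an element $j\in J_a$ to an index greater than $m$. All other letters of $G$ fix $j$. The part of $G$ to the left of this leaf has target in $S_m\times S_d$. So the target of the $G$-part sends $j$ to an index greater than $m$, a contradiction.

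Hence every leaf contributes one of its four retained vertices. The chosen subword of the skeleton then has product $1$. By rigidity, the $G$-part is a vertex of $E$. Its target preserves every $J_a$, and therefore so does the target of the $\widehat X$-part. By Proposition 10, that part is a vertex of $X$.

So no omitted vertex has target $1$. Lemmas 2 and 1(a) give
$$Z(EX)=Z(G\widehat X)\cong H(\underline t).$$
The words involved do not depend on $k$. ∎

By Lemma 2, the proof also gives an injection
$$M(F)\hookrightarrow C(G\widehat X),\qquad z\mapsto\sigma(z)\zeta.\tag{7}$$

Both applications use the ring isomorphism
$$P^s/(y_iy_j)\cong P/(y_j)\qquad\text{for }s=(i\,j).\tag{8}$$

**Proof of Theorem B.** Let $F$ be the product of the formulas $\theta_{(i\,j)}\mathsf y_j$ over the non-edges $i<j$ of $\Delta$, taken in lexicographic order. By (8), such a factor has value $P/(y_iy_j)$. Hence $N(F)=\mathbb Z[\Delta]$.

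A nonempty product of distinct transpositions in lexicographic order moves the least index that occurs in it. So $F$ is rigid, and Theorem 11 applies. ∎

**Proof of Theorem C.** Let $d=p+1$, and define
$$F_1=\prod_{i=1}^p\theta_{(i\,d)}(\mathsf y_i\mathsf y_d),\qquad F_j=\mathsf y_j\,\theta_{(1\,j)}F_{j-1}\quad(2\le j\le p),\qquad F=\mathsf y_1F_p .$$
There are $3p$ leaves, so $n=10p+5$. The skeleton is
$$(1\,p)\cdots(1\,2)\cdot(1\,d)(1\,d)\cdots(p\,d)(p\,d)\cdot(1\,2)\cdots(1\,p).$$
Take a subword with product $1$. It fixes $d$, which forces it to use both or neither letter of each middle pair. Considering the indices $p,p-1,\dots,2$ in turn gives the same conclusion for the outer pairs. So $F$ is rigid.

The $i$-th factor of $F_1$ has value $P/(y_i+y_d,\ y_iy_d)$. Thus $N(F_1)=\mathbb Z[\eta]/(\eta^2)$, where $y_1,\dots,y_p$ act as $\eta$ and $y_d$ acts as $-\eta$.

By (8), the passage from $F_{j-1}$ to $F_j$ replaces a module $N$ by $N/y_1y_jN$. The new $y_1$ acts as the old $y_1+y_j$, and the new $y_j$ acts as $0$. By induction, $N(F_j)=\mathbb Z[\eta]/(\eta^2)$ with $y_1$ acting as $j\eta$. Therefore
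$$N(F)=\mathbb Z[\eta]/(\eta^2,\ p\eta).$$

Now replace $k$ by $\mathbb Z$. Word bimodules are free on the same standard bases, and $C$ commutes with base change. All cups, witnesses and isomorphisms used above to prove that a class vanishes are given by formulas valid over $\mathbb Z$. The field was needed only for the non-vanishing and splitting statements. Thus (7) is the base change of a map
$$\mathbb Z[e_1]\otimes N(F)\to C_{\mathbb Z}(G\widehat X).$$

The image of $\eta$ under this map is homogeneous and annihilated by $p$. It is nonzero, because (7) is injective over $\mathbb F_p$. So in some degree the integer matrix $\delta_{G\widehat X}$ has $p$-torsion in its cokernel. Its rank over $\mathbb F_p$ is then smaller than its rank over $\mathbb Q$. Hence its kernel, which is a graded component of $H(\underline t)$, has larger dimension over $\mathbb F_p$. ∎
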